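\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prpn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Regularity for the Impulse Control of Jump Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

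\begin{abstract}
Bayraktar, Emmerling and Menaldi \cite{BEM} proved that the value function $u$ of the impulse control problem for a non-degenerate jump diffusion with infinite variation jumps lies in $W^{2,p}_{\loc}(\R^n)$ for $p<\infty$. We prove that $u\in W^{2,\infty}_{\loc}(\R^n)$, and show that $u$ need not be $C^2$. The result holds for Lipschitz coefficients and every positive discount rate. It requires no semiconcavity of the running cost, no subadditivity of the transaction cost and no invertibility of the jump map, and it covers state-dependent stable jumps of index in $(1,2)$.
\end{abstract}

\section{Introduction}
This paper determines the optimal regularity of the value function for discounted impulse control of a non-degenerate jump diffusion in $\R^n$. Between interventions the state solves
\begin{equation}\label{sde}
\dd X_t=b(X_{t-})\dd t+\sigma(X_{t-})\dd W_t+\int_{\R^l}j(X_{t-},z)\tilde N(\dd t,\dd z),\qquad X_0=x.
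\end{equation}
The noise consists of a Brownian motion $W$ and an independent compensated Poisson random measure $\tilde N$ with $\sigma$-finite intensity $\nu$, both relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions. An admissible control $V=(\tau_i,\xi_i)_{i\ge1}$ consists of stopping times $0\le\tau_1\le\tau_2\le\cdots\le\infty$ tending to infinity and $\mathcal F_{\tau_i}$-measurable vectors $\xi_i$. At time $\tau_i$ the state is displaced by $\xi_i$. The cost of $V$ and the value function are
\begin{equation}\label{value}
J_x[V]:=\E_x\Big[\int_0^\infty e^{-rt}f(X_t)\dd t+\sum_{i\ge1}e^{-r\tau_i}B(\xi_i)\Big],\qquad u(x):=\inf_VJ_x[V].
\end{equation}
The associated quasi-variational inequality is
\begin{equation}\label{QVI}\tag{QVI}
\max\{Au-f,\ u-\M u\}=0\quad\text{in }\R^n,
\end{equation}
where $\M\varphi(x):=\inf_\xi(\varphi(x+\xi)+B(\xi))$, $A:=-\Lc_D-I+r$, and
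\begin{equation}
\begin{aligned}
\Lc_D\varphi&:=\tr(aD^2\varphi)+b\cdot\nabla\varphi, & a&:=\tfrac12\sigma\sigma^T,\\
I\varphi(x)&:=\int_{\R^l}T\varphi(x,j(x,z))\,\nu(\dd z), & T\varphi(x,h)&:=\varphi(x+h)-\varphi(x)-\nabla\varphi(x)\cdot h.
\end{aligned}
\end{equation}
We write $\mathcal C:=\{u<\M u\}$ for the continuation region and $\mathcal A:=\{u=\M u\}$ for the action region.

The link between \eqref{value} and \eqref{QVI} goes back to Bensoussan and Lions \cite{BL}; see \cite{M,Se} for processes with jumps. For diffusions without jumps in a bounded domain, with impulses in the positive cone, Caffarelli and Friedman \cite{CF} obtained the sharp $C^{1,1}_{\loc}$ estimate. Jain \cite{J1,J2} gave another proof and treated fully nonlinear operators. On the whole space, $W^{2,p}_{\loc}$ regularity with $p<\infty$ was proved by Guo and Wu \cite{GW} for diffusions, by Davis, Guo and Wu \cite{DGW} for finite variation jumps, and by Bayraktar, Emmerling and Menaldi \cite{BEM} for infinite variation jumps. There are parabolic counterparts, again with $p<\infty$, for impulse control with finite variation jumps \cite{CG} and for optimal stopping \cite{BX}. To our knowledge, the theorem of \cite{BEM} is the best available for \eqref{value} when the jumps have infinite variation.

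That theorem rests on the semiconcavity of $u$, which is obtained from second order estimates for the stochastic flow. It therefore assumes that $f$ is semiconcave, that the coefficients have Lipschitz derivatives and that $r$ is large. It also assumes that $x\mapsto x+j(x,z)$ is invertible, in order to define $Iu$ as a distribution. Once semiconcavity is known, ellipticity and $Au\le f$ can be used to bound $D^2u$ from below as well, as is classical in stochastic control \cite{K}. That route, however, keeps the restrictions on $f$, the coefficients and $r$.

Our main result, Theorem~\ref{thm:main}, is that
\[
u\in W^{2,\infty}_{\loc}(\R^n)=C^{1,1}_{\loc}(\R^n)
\]
without any of these hypotheses. The jumps may have infinite variance, and their infinite variation part may depend on the state. The running cost may be merely H\"older continuous and may grow exponentially. The subadditivity of $B$, assumed in \cite{BEM,CG,DGW,GW}, is not needed. Proposition~\ref{sharp} shows that $C^{1,1}$ cannot be replaced by $C^2$, even for constant coefficients and smooth $f$.

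There are two main difficulties. The first is that $I$ need not have order less than two. Even for $u\in C^{1,1}$ the function $Iu$ may fail to be Dini continuous, so it cannot be treated as a source term in a local obstacle problem. We measure $D^2u$ and $Iu$ in a H\"older norm weighted by the distance to the action region. In this norm $I$ is a small perturbation on small balls, although the jumps cross the free boundary (Lemma~\ref{nonlocal}). The second difficulty is that, without subadditivity, an optimal impulse may land in the action region again. It does, however, lower $u$ by at least the fixed cost, and this permits an induction on the sublevel sets of $u$ (Proposition~\ref{uniform}).

Several ingredients come from earlier work. Transferring an upper bound on second differences along an optimal impulse is the device of \cite{CF,GW,DGW}. The quadratic estimate at contact points is the Harnack argument of \cite{C}, and the absorption of small terms follows Simon \cite{Si}. Treating $I$ as a perturbation is standard \cite{GM}. In particular, for equations with no obstacle and kernels with no definite order, Mou and Zhang \cite{MZ} prove Schauder estimates by truncating the kernel and deriving uniform a priori bounds, and we follow that plan. Our approximation uses discrete time dynamic programming, as in \cite{BR}, with the limit argument of \cite{BS}.

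Section~\ref{sec:as} lists the assumptions and compares them with those of \cite{BEM}. Section~\ref{sec:tech} states the technical estimates, which are proved in the Appendix. Section~\ref{sec:approx} constructs approximate solutions. Section~\ref{sec:main} contains the main theorem and the examples showing that it is sharp.

\section{Assumptions}\label{sec:as}
We write $\jb{x}:=(1+|x|^2)^{1/2}$, $B_\rho(x)$ for an open ball, and $[g]_{\theta;\Omega}$ for the $\theta$-H\"older seminorm on $\Omega$. The following conditions are in force throughout.

\medskip\noindent\emph{Lipschitz coefficients:} The function $j$ is Borel. There is a Borel partition $\R^l=Z_0\cup Z_1$ with $\nu(Z_1)<\infty$ and a constant $L>0$ such that, with $\norm{g}_\nu:=\norm{g}_{L^2(Z_0,\nu)}+\norm{g}_{L^1(Z_1,\nu)}$,
\begin{equation}\label{A1}\tag{A1}
\begin{aligned}
|b(x)-b(y)|+|\sigma(x)-\sigma(y)|+\norm{j(x,\cdot)-j(y,\cdot)}_\nu&\le L|x-y|,\\
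|b(x)|+|\sigma(x)|+\norm{j(x,\cdot)}_\nu&\le L\jb{x}.
\end{aligned}
\end{equation}

\noindent\emph{Ellipticity:}
\begin{equation}\label{A2}\tag{A2}
a(x)\text{ is positive definite for every }x\in\R^n.
\end{equation}

\noindent\emph{Running cost:} We have $f\ge0$ and, for some $\alpha\in(0,1]$ and $C_f>0$,
\begin{equation}\label{A3}\tag{A3}
f(x)-f(y)\le C_f(1+f(y))|x-y|^\alpha\quad\text{whenever }|x-y|\le1.
\end{equation}

\noindent\emph{Transaction cost:} The function $B:\R^n\to\R$ is lower semicontinuous and locally bounded, with
\begin{equation}\label{A4}\tag{A4}
K:=\inf B>0,\qquad B(\xi)\to\infty\text{ as }|\xi|\to\infty.
\end{equation}

\noindent\emph{Discount rate:} Any $r>0$ is allowed.

\medskip
Under \eqref{A1}, equation \eqref{sde} has a unique strong solution, which is a quasi-left-continuous strong Markov process (see \cite[Chapter IV, \S9]{IW}; the compensator over $Z_1$ is a Lipschitz drift). Also, $\int|j(x,z)|^2\wedge|j(x,z)|\,\nu(\dd z)$ is locally bounded in $x$. Hence $I\varphi$ is defined everywhere if $\varphi\in C^{1,1}_{\loc}$ has linear growth.

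\begin{rem}
In the numbering of the arXiv version of \cite{BEM}, hypotheses (H1) and (H5) imply \eqref{A1} with $Z_1=\emptyset$, while (H8), (H3) and (H9) imply \eqref{A2}, \eqref{A3} and \eqref{A4}, respectively. Hypotheses (H2), (H4), (H6) and (H7) have no counterpart here. Note that (H1) forces $j(x,\cdot)-j(0,\cdot)\in L^1(\nu)$, and (H5) requires second moments. In contrast, \eqref{A1} allows $j(x,z)=c(x)z$ with $c$ any Lipschitz matrix and $\nu$ any stable L\'evy measure of index in $(1,2)$. Condition \eqref{A3} allows $f(x)=|x|^q$ for every $q>0$, and $f(x)=e^{|x|}$.
\end{rem}

\section{Some Technical Estimates}\label{sec:tech}
This section collects moment bounds, two local estimates and two verification lemmas. All proofs are in the Appendix.

Fix Borel sets $E_k\uparrow E_\infty:=\R^l$ with $Z_1\subset E_k$ and $\nu(E_k)<\infty$ for $k<\infty$. Replacing $j$ by $j\mathbf 1_{E_k}$ preserves \eqref{A1}. We denote the resulting process, transition semigroup and integral operator by $X^k$, $P^k_t$ and $I^k$.

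\begin{lem}\label{moments}
Let $\beta:=3L+L^2$. For $k\le\infty$, the uncontrolled solutions started at $x$ and $y$ satisfy
\begin{equation}\label{mom}
\E\jb{X^{k,x}_t}\le e^{\beta t}\jb{x},\qquad \E|X_t^{k,x}-X_t^{k,y}|\le e^{\beta t}|x-y|.
\end{equation}
For a fixed initial state and admissible control, the controlled processes satisfy $X^k_t\to X_t$ in probability as $k\to\infty$, for every $t$.
\end{lem}

Given $\theta\in(0,1)$ and $H\ge1$, let $\K=\K(\theta,H)$ be the set of $w:\R^n\to[0,\infty)$ such that
\begin{equation}\label{class}
w(0)\le H,\qquad |w(x)-w(y)|\le H\big(\jb{x}^{1-\theta}|x-y|^\theta+|x-y|\big)\quad\text{for all }x,y.
\end{equation}
This set is compact for locally uniform convergence, and $w(x)\le3H\jb{x}$ for $w\in\K$. By \eqref{A4}, the infimum defining $\M w(x)$ is attained. Every minimizer satisfies $B(\xi)\le3H\jb{x}+B(0)$, so the minimizers are bounded locally uniformly in $x$ and uniformly in $w\in\K$. Consequently $\M w$ is continuous, and $\M w_i\to\M w$ locally uniformly whenever $w_i\to w$ in $\K$.

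\begin{defn}
Let $F\subset\R^n$ be closed and put $d_\rho(x):=\min\{\rho,\dist(x,F)\}$. If $\Omega$ is a ball of radius $\rho$ and $g\in L^\infty(\Omega)$ is continuous on $\Omega\setminus F$, set
\[
\norm{g}^*_\Omega:=\norm{g}_{L^\infty(\Omega)}+\sup_{\substack{x,y\in\Omega\setminus F\\x\ne y}}d_\rho(x)^\theta\,\frac{|g(x)-g(y)|}{|x-y|^\theta}.
\]
\end{defn}

Pairs with $|x-y|\ge d_\rho(x)/8$ contribute at most $16\norm{g}_{L^\infty(\Omega)}$ to the supremum, so only closer pairs need to be estimated. Similarly, separating the cases $|x-y|<\rho$ and $|x-y|\ge\rho$ gives
\begin{equation}\label{cover}
\norm{g}^*_{B_{60\rho}(x_0)}\le121\sup_{x\in B_{60\rho}(x_0)}\norm{g}^*_{B_\rho(x)}.
\end{equation}

\begin{lem}[Smallness of the integral term]\label{nonlocal}
Given $R,\theta,H$, there is a nondecreasing function $\varepsilon:(0,1]\to(0,\infty)$ with $\varepsilon(0+)=0$ and the following property. Let $F$ be closed, $\rho\le1$ and $B_{3\rho}(x_0)\subset B_R(0)$. Let $w\in\K$ be $C^{1,1}$ in $B_{3\rho}(x_0)$ and $C^2$ in $B_{3\rho}(x_0)\setminus F$, with $\norm{D^2w}^*_{B_{3\rho}(x_0)}<\infty$. Then, for every $k\le\infty$, $I^kw$ is continuous in $B_\rho(x_0)$ and
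\[
\norm{I^kw}^*_{B_\rho(x_0)}\le\varepsilon(\rho)\big(\norm{D^2w}^*_{B_{3\rho}(x_0)}+\rho^{\theta-2}\big).
\]
\end{lem}

The matching estimate for the differential part requires only a one-sided bound on $F$. For $\Lambda>0$, we say that $v$ has an \emph{upper $\Lambda$-paraboloid} at $x$ if there is a vector $p_x$ with $|p_x|\le\Lambda$ and
\[
v(x+h)\le v(x)+p_x\cdot h+\Lambda|h|^2\quad\text{for all }h\in\R^n.
\]

\begin{prpn}[Local $C^{1,1}$ estimate]\label{local}
Let $\Lc_0:=\tr(aD^2)+b_0\cdot\nabla$ with $b_0$ Lipschitz, let $F$ be closed, and let $\Omega:=B_{10\rho}(x_0)\subset B_R(0)$ with $10\rho\le1$. Suppose that $v\in C(\R^n)$, $g\in C(\Omega)$, $\norm{g}^*_\Omega<\infty$, and that in the viscosity sense
\[
-\Lc_0v\le g\ \text{ in }\Omega,\qquad-\Lc_0v\ge g\ \text{ in }\Omega\setminus F.
\]
Suppose also that $v$ has an upper $\Lambda$-paraboloid at each point of $F\cap\Omega$. Then $v$ is $C^{1,1}$ in $B_\rho(x_0)$ and $C^2$ in $B_\rho(x_0)\setminus F$, and
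\[
\norm{D^2v}^*_{B_\rho(x_0)}\le C\big(\Lambda+\norm{g}^*_\Omega+\rho^{-2}\norm{v}_{L^\infty(\Omega)}\big),
\]
where $C$ depends only on $n,\theta,R,a$ and $b_0$.
\end{prpn}

The next two lemmas identify the value function. They take the place of the dynamic programming principle, which we do not assume.

\begin{lem}\label{lower}
Let $k\le\infty$, and let $w,\bar f\ge0$ be bounded and continuous. Suppose that $w\le\M w$ and
\begin{equation}\label{sub}
w\le\int_0^te^{-rs}P^k_s\bar f\,\dd s+e^{-rt}P^k_tw\quad\text{for all }t>0.
\end{equation}
Then $w(x)$ is at most the cost of any admissible control for the process $X^k$ started at $x$, with running cost $\bar f$.
\end{lem}

\begin{lem}\label{upper}
Let $w\in\K\cap C^{1,1}_{\loc}(\R^n)$ satisfy $w\le\M w$, and put $F:=\{w=\M w\}$. Suppose that $w$ is $C^2$ and $Aw=f$ outside $F$. There is a Borel map $\xi^*$ such that $\xi^*(y)$ attains $\M w(y)$ for every $y$. The control $V^*$ which applies $\xi^*(y)$ whenever the state $y$ is in $F$ is admissible, and $J_x[V^*]\le w(x)$.
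\end{lem}

\section{The Approximating Problems}\label{sec:approx}
In this section we solve \eqref{QVI} in the viscosity sense for the process $X^k$ and the running cost $f_m:=f\wedge m$, where $k,m\in\mathbb N$. The solutions will lie in a single class $\K$. When $r$ is small, the discount does not compensate for the separation of trajectories in \eqref{mom}. We therefore use \eqref{mom} only for nearby states, and compare distant states by means of impulses.

Put $B_*:=\sup_{|\xi|\le1}B(\xi)$ and $\Mb\varphi:=\inf_{i\ge0}\M^i\varphi$. Then $\Mb\varphi=\min\{\varphi,\M\Mb\varphi\}$. Since $x$ can be moved to $y$ in at most $1+|x-y|$ steps of length at most one,
\begin{equation}\label{far}
|\Mb\varphi(x)-\Mb\varphi(y)|\le B_*(1+|x-y|)
\end{equation}
for bounded $\varphi$. For a time step $\eta\in(0,1]$ with $e^{\beta\eta}\le2$, let
\[
S_\eta\varphi:=c_\eta f_m+e^{-r\eta}P^k_\eta\varphi,\qquad c_\eta:=(1-e^{-r\eta})/r.
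\]
The function $f_m$ satisfies \eqref{A3} with the same constants, so it is bounded and uniformly continuous. Both $\Mb$ and, by \eqref{mom}, $P_\eta^k$ preserve this class of functions. Thus $\Mb S_\eta$ is a contraction, in the supremum norm, on the uniformly continuous functions with values in $[0,m/r]$. Its fixed point $w_\eta=\lim_i(\Mb S_\eta)^i0$ satisfies \eqref{far} and
\begin{equation}\label{scheme}
w_\eta=\min\{S_\eta w_\eta,\M w_\eta\}.
\end{equation}

\begin{lem}\label{compact}
Let $\theta:=\frac14\min\{\alpha,r/\beta\}$. There is $H$, independent of $k,m,\eta$, such that $w_\eta\in\K(\theta,H)$.
\end{lem}

\begin{proof}
Let $\bar x$ maximize $w_\eta-2B_*\jb{\cdot}$. By \eqref{far},
\[
2B_*(\jb{\bar x}-1)\le w_\eta(\bar x)-w_\eta(0)\le B_*(1+|\bar x|),
\]
so $\jb{\bar x}\le3$. Maximality and \eqref{mom} give $P_\eta^kw_\eta(\bar x)\le w_\eta(\bar x)+6B_*(e^{\beta\eta}-1)$. Since $w_\eta\le S_\eta w_\eta$, we get
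\[
rw_\eta(\bar x)\le f(\bar x)+6B_*(e^{\beta\eta}-1)/c_\eta\le C.
\]
Together with \eqref{far}, this shows that $w_\eta(x)\le C\jb{x}$.

Let $\lambda:=\min\{1,r/\beta\}$. Define $\chi(t):=C_0t^\lambda$ on $[0,2]$, and continue $\chi$ along its tangent line for $t\ge2$. This function is concave and increasing. Choose $C_0$ so that $\chi(t)\ge B_*(1+t)$ for $t\ge1$. Fix $\delta\in(0,1]$ and put $\epsilon:=C_f\delta^\alpha$. We claim that $\Mb S_\eta$ preserves the property
\begin{equation}\label{prop}
\varphi(x)\le(1+\epsilon)\varphi(y)+\epsilon/r+\chi(|x-y|/\delta)\quad\text{for all }x,y.
\end{equation}
For $|x-y|>\delta$, the required inequality for $\Mb S_\eta\varphi$ follows from \eqref{far}. For $|x-y|\le\delta$ we have $f_m(x)\le(1+\epsilon)f_m(y)+\epsilon$, and Jensen's inequality gives
\[
\E\,\chi\big(|X_\eta^{k,x}-X_\eta^{k,y}|/\delta\big)\le\chi\big(e^{\beta\eta}|x-y|/\delta\big)\le e^{r\eta}\chi(|x-y|/\delta).
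\]
As $c_\eta+e^{-r\eta}/r=1/r$, the function $S_\eta\varphi$ satisfies the inequality in \eqref{prop} for all such pairs. So does $\Mb S_\eta\varphi$, because applying the same impulses to $x$ and $y$ leaves $x-y$ unchanged and $B\ge0$. This proves the claim, and hence $w_\eta$ satisfies \eqref{prop}.

For $0<s:=|x-y|\le1$, take $\delta=s^{1/2}$ and use both orders of $x,y$. This gives $|w_\eta(x)-w_\eta(y)|\le C\jb{x}s^{2\theta}$. The same difference is at most $2B_*$ by \eqref{far}, so it is at most $C\jb{x}^{1/2}s^\theta$. For $s>1$, \eqref{far} suffices.
\end{proof}

From now on $\theta$ and $H$ are fixed. We shall use only that $w_\eta\in\K(\theta,H)$ and $\theta\le\alpha$. Let $w_{k,m}\in\K$ be a locally uniform limit of $w_\eta$ along a sequence $\eta\to0$. Since $\nu(E_k)<\infty$, the drift
\[
b^k(x):=b(x)-\int_{E_k}j(x,z)\,\nu(\dd z)
\]
is Lipschitz. Put $\Lc^k:=\tr(aD^2)+b^k\cdot\nabla$.

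\begin{prpn}\label{approx}
Let $w:=w_{k,m}$ and $F:=\{w=\M w\}$. Then $0\le w\le m/r$, $w\le\M w$, and \eqref{sub} holds with $\bar f=f_m$. The function
\[
g_k(x):=f_m(x)-rw(x)+\int_{E_k}\big(w(x+j(x,z))-w(x)\big)\nu(\dd z)
\]
is locally $\theta$-H\"older continuous, and in the viscosity sense
\begin{equation}\label{visc}
-\Lc^kw\le g_k\ \text{ in }\R^n,\qquad-\Lc^kw\ge g_k\ \text{ in }\R^n\setminus F.
\end{equation}
\end{prpn}

\begin{proof}
The bounds $0\le w_\eta\le m/r$ and $w_\eta\le\M w_\eta$ pass to the limit. Iterating $w_\eta\le S_\eta w_\eta$ a total of $\lceil t/\eta\rceil$ times and using bounded convergence gives \eqref{sub}. The map $x\mapsto j(x,\cdot)$ is Lipschitz into $L^1(E_k,\nu)$. Hence \eqref{class} and H\"older's inequality with exponents $1/(1-\theta)$ and $1/\theta$ show that $g_k$ is locally $\theta$-H\"older.

Let a $C^2$ function $\varphi_0$ touch $w$ locally from below at $x_0\notin F$. Take $\varphi\in C^2(\R^n)$ which equals $\varphi_0-|x-x_0|^4$ near $x_0$, equals $-1$ outside a compact set, and satisfies $\varphi<w$ except at $x_0$. For small $\eta$ in our sequence, $w_\eta-\varphi$ has a global minimum point $x_\eta$, and $x_\eta\to x_0$. Eventually $w_\eta(x_\eta)<\M w_\eta(x_\eta)$, so $w_\eta(x_\eta)=S_\eta w_\eta(x_\eta)$ by \eqref{scheme}. Minimality then gives
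\[
rc_\eta w_\eta(x_\eta)\ge c_\eta f_m(x_\eta)+e^{-r\eta}(P^k_\eta\varphi-\varphi)(x_\eta).
\]
The function $\psi:=(\Lc_D+I^k)\varphi$ is bounded and continuous, and $P_\eta^k\varphi-\varphi=\int_0^\eta P^k_s\psi\,\dd s$. By \eqref{mom} and right continuity of paths, $P^k_s\psi(x)\to\psi(x_0)$ as $(s,x)\to(0,x_0)$. Dividing by $\eta$ and passing to the limit, we find
\[
rw(x_0)\ge f_m(x_0)+\Lc^k\varphi_0(x_0)+\int_{E_k}\big(\varphi(x_0+j(x_0,z))-w(x_0)\big)\nu(\dd z).
\]
Now let $\varphi$ run through a uniformly bounded sequence of such functions converging pointwise to $w$. This proves the second inequality in \eqref{visc}. The first is proved in the same way, at any $x_0$, from $w_\eta\le S_\eta w_\eta$ and test functions above $w$ that equal $m/r+1$ outside a compact set.
\end{proof}

\section{Regularity in $\R^n$}\label{sec:main}
We can now state the main result.

\begin{thm}\label{thm:main}
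Assume \eqref{A1}--\eqref{A4} and let $r>0$. Then $u$ has at most linear growth and
\[
u\in W^{2,\infty}_{\loc}(\R^n).
\]
It solves \eqref{QVI} almost everywhere. In the continuation region, $u\in C^{2,\theta}_{\loc}(\mathcal C)$ for some $\theta>0$, and $Au=f$ holds pointwise. The control $V^*$ of Lemma~\ref{upper}, with $w=u$, is optimal.
\end{thm}

We first bound the second derivatives of $w_{k,m}$ independently of $k$ and $m$. We then pass to the limit, and finally show that the conclusion is sharp.

\subsection{Uniform Bounds on Second Derivatives}
In this subsection $w=w_{k,m}$, and weighted norms refer to $F=\{w=\M w\}$. If $x\in F$ and $\xi$ attains $\M w(x)$, then $w(x)=w(x+\xi)+B(\xi)$, while $w(x+h)\le w(x+\xi+h)+B(\xi)$. Therefore
\begin{equation}\label{transfer}
w(x+\xi)\le w(x)-K,\qquad w(x+h)-w(x)\le w(x+\xi+h)-w(x+\xi)\quad\text{for all }h.
\end{equation}

\begin{prpn}\label{uniform}
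For every $R>0$ there are $\rho,C>0$, independent of $k$ and $m$, such that for $|x_0|\le R$
\begin{equation}\label{goal}
w\in C^{1,1}(B_\rho(x_0))\cap C^2(B_\rho(x_0)\setminus F),\qquad\norm{D^2w}^*_{B_\rho(x_0)}\le C.
\end{equation}
\end{prpn}

\begin{proof}
Let $(P_t)$ be the assertion of the proposition restricted to points $x_0$ with $w(x_0)\le t$, where $\rho$ and $C$ may depend on $t$. It is vacuous for $t<0$. Since $w(x_0)\le3H\jb{x_0}$, it suffices to show that $(P_{t-K/2})$ implies $(P_t)$.

Fix $R$, and let $|x_0|\le R$ and $w(x_0)\le t$. By \eqref{class} there is $\rho_0\in(0,1]$, independent of $k,m,x_0$, such that $w\le t+K/2$ on $U:=B_{\rho_0}(x_0)$. We shall decrease $\rho_0$ once more in Step 3.

\emph{Step 1: paraboloids at contact points.} Let $x\in F\cap U$ and let $\xi$ attain $\M w(x)$. Then $B(\xi)\le t+K/2$, so $|x+\xi|\le R'$ for some $R'$ depending only on $R$, $t$ and $B$. Moreover $w(x+\xi)\le t-K/2$. By $(P_{t-K/2})$, the Hessian of $w$ is uniformly bounded on a ball of fixed radius around $x+\xi$. Together with \eqref{class}, this bounds $\nabla w(x+\xi)$ and gives an upper $\Lambda$-paraboloid at $x+\xi$, with $\Lambda$ independent of $k,m,x_0,x$. By \eqref{transfer}, $w$ has an upper $\Lambda$-paraboloid at $x$.

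\emph{Step 2: a finite bound.} Define
\[
Q:=\sup\big\{\rho^2\norm{D^2w}^*_{B_\rho(y)}:\ B_{60\rho}(y)\subset U\big\}.
\]
Apply Proposition~\ref{local} to \eqref{visc}, with $b_0=b^k$ and $g=g_k$. The weighted norms of $g_k$ on balls in $U$ are bounded by its $C^{0,\theta}(U)$ norm. It follows that $w\in C^{1,1}_{\loc}(U)\cap C^2(U\setminus F)$ and $Q<\infty$. At this stage the bound depends on $k$.

\emph{Step 3: a uniform bound.} As $w\in C^1(U)$, every test function has gradient $\nabla w$ at the point of contact. Thus \eqref{visc} remains true in $U$ with $\Lc^k$ replaced by $\Lc_D$ and $g_k$ replaced by $f_m-rw+I^kw$. The function $f_m-rw$ is bounded in $C^{0,\theta}(B_{R+1}(0))$ uniformly in $k,m$.

Let $B_{60\rho}(y)\subset U$. For $y'\in B_{30\rho}(y)$, the ball $B_{\rho/2}(y')$ is among those in the definition of $Q$. So \eqref{cover} gives $\rho^2\norm{D^2w}^*_{B_{30\rho}(y)}\le484\,Q$. Proposition~\ref{local}, now with $b_0=b$, and Lemma~\ref{nonlocal} yield
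\begin{align*}
\rho^2\norm{D^2w}^*_{B_\rho(y)}&\le C(1+\Lambda)+C\rho^2\norm{I^kw}^*_{B_{10\rho}(y)}\\
&\le C(1+\Lambda)+C\varepsilon(\rho_0)\big(\rho^2\norm{D^2w}^*_{B_{30\rho}(y)}+1\big)\\
&\le C_1(1+\Lambda)+C_1\varepsilon(\rho_0)Q.
\end{align*}
Here $C_1$ and the function $\varepsilon$ depend on $R$ and the data, but not on $\rho_0,\Lambda,k,m,x_0$. Choose $\rho_0$ so small that $C_1\varepsilon(\rho_0)\le1/2$. Since $Q$ is finite, taking the supremum gives $Q\le2C_1(1+\Lambda)$. This proves \eqref{goal} with $\rho=\rho_0/60$.
\end{proof}

\subsection{$u\in W^{2,\infty}_{\loc}(\R^n)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $m$, let $w_{\infty,m}\in\K$ be a subsequential limit of $w_{k,m}$ as $k\to\infty$. Let $w\in\K$ be a subsequential limit of $w_{\infty,m}$ as $m\to\infty$. Fix an admissible control $V$. By Proposition~\ref{approx} and Lemma~\ref{lower},
\[
w_{k,m}(x)\le\E_x\Big[\int_0^\infty e^{-rt}f_m(X^k_t)\dd t+\sum_ie^{-r\tau_i}B(\xi_i)\Big].
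\]
Let $k\to\infty$, using Lemma~\ref{moments} and the boundedness of $f_m$. Since $f_m\le f$, we obtain $w_{\infty,m}(x)\le J_x[V]$. Hence $w\le u$.

Choose $k_i,m_i\to\infty$ such that $w_i:=w_{k_i,m_i}\to w$ locally uniformly. Then $w\le\M w$. By Proposition~\ref{uniform}, $(w_i)$ is bounded in $W^{2,\infty}_{\loc}(\R^n)$. So $w\in W^{2,\infty}_{\loc}(\R^n)$, the gradients converge locally uniformly, and the Hessians converge weak-$*$ on bounded sets. This bound and \eqref{class} also give
\[
|Tw_i(x,h)|\le C_R(|h|^2\wedge|h|)\quad\text{for }|x|\le R,\ h\in\R^n.
\]
By dominated convergence, $I^{k_i}w_i\to Iw$ pointwise and locally boundedly. The first inequality in \eqref{visc} holds pointwise wherever $w_i$ is twice differentiable, hence almost everywhere. In the limit, $Aw\le f$ almost everywhere.

A closed ball contained in $\{w<\M w\}$ is contained in $\{w_i<\M w_i\}$ for large $i$. On any smaller concentric ball, \eqref{goal} bounds $w_i$ in $C^{2,\theta}$, and \eqref{visc} holds classically with equality. Thus $w\in C^{2,\theta}_{\loc}$ and $Aw=f$ on $\{w<\M w\}$. Lemma~\ref{upper} now gives $u(x)\le J_x[V^*]\le w(x)$. Therefore $u=w$, and all the assertions follow.
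\end{proof}

\begin{rem}
In \cite{DGW}, controls must satisfy $0<\tau_1<\tau_2<\cdots$, and it is assumed, as in \cite{BEM}, that $B(\xi+\xi')+K\le B(\xi)+B(\xi')$. Under this inequality the two conventions give the same value function. Indeed, it implies $\M u(x+\xi^*(x))\ge u(x+\xi^*(x))+K$, so the finite intervention times of $V^*$ are strictly increasing. To make $\tau_1$ positive, start the feedback policy at the earlier of time $\epsilon$ and the exit time from $B_1(x)$. By \eqref{ito} below, this adds at most $C\epsilon$ to the cost.
\end{rem}

\begin{rem}
Suppose that $f$ is Lipschitz and $r>\beta$. By \eqref{mom}, $\Mb S_\eta$ preserves the Lipschitz bound $\mathrm{Lip}(f)/(r-\beta)$. Lemma~\ref{compact} then holds for every $\theta<1$, and so $u\in C^{2,\theta}_{\loc}(\mathcal C)$ for every $\theta<1$. The exponent obtained in \cite[Section 4]{BEM} tends to zero as the order of $I$ approaches two.
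\end{rem}

The endpoint $p=\infty$ also gives information about the optimal impulse. The next result applies, for example, to the cost $B(\xi)=K+c_1|\xi|+c_2|\xi|^2$ with $c_1\ge0$ and $c_2>0$, which is not subadditive.

\begin{cor}
Suppose in addition that $B(\xi)-\frac c2|\xi|^2$ is convex for some $c>0$. Then the minimizer $\xi^*(x)$ is unique for $x\in\mathcal A$, and $\xi^*$ is locally Lipschitz on $\mathcal A$.
\end{cor}

\begin{proof}
Let $\xi,\xi'$ be minimizers at $x,x'\in\mathcal A$. By \eqref{transfer} for $u$ and by minimality, $-\nabla u(x)=-\nabla u(x+\xi)\in\partial B(\xi)$, and likewise at $x'$. Strong monotonicity of $\partial B$ gives $c|\xi-\xi'|\le|\nabla u(x)-\nabla u(x')|$.
\end{proof}

\subsection{Sharpness}
The following example satisfies the hypotheses of \cite{BEM} as well as ours, and its jumps may have infinite variation.

\begin{prpn}\label{sharp}
Let $n\ge1$, $r>0$, $b=0$, $\sigma=\sqrt2\,\mathrm{Id}$, $l=1$ and $j(x,z)=ze_1$. Let $\nu$ be any measure on $(-1,0)$ with $\int z^2\nu(\dd z)<\infty$. There are $K>0$ and a smooth $f\ge0$, bounded together with all its derivatives, such that for $B(\xi)=K+|\xi|$ the derivative $\partial^2_{x_1x_1}u$ has a jump across $\{x_1=1\}$.
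\end{prpn}

\begin{proof}
Choose a continuous $p:\R\to[0,\infty)$ supported in $[-1,4]$ and smooth on each of $(-\infty,1]$ and $[1,\infty)$, such that $p'(1-)=-1$ and
\[
p<1\text{ outside }[0,3],\qquad p>1\text{ on }(0,1),\qquad p=1\text{ on }[1,3].
\]
Set $K:=\int_0^1(p-1)$ and $v(x):=c+\int_{-\infty}^{x_1}p$, with $c\ge0$. Then
\[
v(x)-\M v(x)=\sup_{s\le x_1}\int_s^{x_1}(p-1)-K\le0,
\]
with equality exactly when $x_1\in[1,3]$. As a function of $x_1$,
\[
Iv=\int z^2\int_0^1(1-t)p'(x_1+tz)\,\dd t\,\nu(\dd z)
\]
is continuous and compactly supported. Since the jumps lie in $(-1,0)$, it is smooth on $(-\infty,1]$ and on $[2,\infty)$. Hence $\gamma:=Av=-p'-Iv+rv$ is bounded, continuous except at $1$, and satisfies $\gamma(1-)=\gamma(1+)+1$. Take $c$ so large that $\gamma\ge0$.

A smooth extension of $\gamma|_{(-\infty,1)}$ exceeds $\gamma$ just to the right of $1$. Use a partition of unity to join this extension, the constant $\sup\gamma$ on $(1,3)$, and $\gamma|_{(2,\infty)}$. The result is a smooth function $f=f(x_1)\ge\gamma$ which equals $\gamma$ outside $[1,3]$. In particular $f$ is constant near each of $\pm\infty$.

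Lemma~\ref{upper} gives $u\le v$. Since $A$ commutes with translations, the mollifications satisfy $Av^\epsilon\le f^\epsilon$. Dynkin's formula and $\epsilon\to0$ give \eqref{sub} for $v$ and $f$, so $v\le u$ by Lemma~\ref{lower}. Thus $u=v$, and $\partial^2_{x_1x_1}u=p'$ jumps from $-1$ to $0$.
\end{proof}

\begin{rem}
For $n\ge2$, the H\"older condition in \eqref{A3} cannot be weakened to uniform continuity. Take $X=x+\sqrt2W$ and $v(x)=c+\zeta(x)x_1x_2\log\log(1/|x|)$, where $\zeta\in C_c^\infty(B_{1/4}(0))$ equals one near the origin. For large $c$, both $v$ and $f:=rv-\Delta v$ are nonnegative, bounded and uniformly continuous, and $v$ is the cost of never intervening. If $K>\sup v$, Lemma~\ref{lower} gives $u=v$. But $\partial^2_{x_1x_2}v$ is unbounded near the origin.
\end{rem}

\appendix
\section{Proofs of the Technical Results}

\subsubsection*{Proof of Lemma~\ref{moments}}
Let $\phi(y):=(\epsilon^2+|y|^2)^{1/2}$. Then $|\nabla\phi|\le1$ and $0\le D^2\phi\le\phi^{-1}\mathrm{Id}$. The concavity of the square root and the gradient bound give
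\[
0\le T\phi(y,h)\le\min\{|h|^2/(2\phi(y)),\,2|h|\}.
\]
Apply It\^o's formula to $\phi(Y_t)$, where $Y:=X^{k,x}-X^{k,y}$. Using the first bound on $Z_0$ and the second on $Z_1$, we see that the drift is at most $3L|Y_t|+L^2|Y_t|^2/\phi(Y_t)\le\beta\phi(Y_t)$. Thus $e^{-\beta t}\phi(Y_t)$ is a nonnegative local supermartingale, hence a supermartingale. Letting $\epsilon\to0$ gives the second inequality in \eqref{mom}. The first follows in the same way with $Y=X^{k,x}$ and $\epsilon=1$.

For the last assertion take $Y:=X-X^k$, in which the impulses cancel. The drift of $\phi(Y_t)$ is at most $\beta\phi(Y_t)+\epsilon^{-1}q_k(X_t)$, where
\[
q_k(x):=\int_{\R^l\setminus E_k}|j(x,z)|^2\nu(\dd z)\le L^2\jb{x}^2
\]
tends to zero pointwise. If $S$ is the exit time of $X$ from $B_R(0)$, then
\[
e^{-\beta t}\,\E|Y_{t\wedge S}|\le\epsilon+\epsilon^{-1}\E\int_0^{t\wedge S}q_k(X_s)\,\dd s.
\]
Let $k\to\infty$ and then $\epsilon\to0$. Since $S\to\infty$ as $R\to\infty$, the assertion follows. \qed

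\subsubsection*{Proof of Lemma~\ref{nonlocal}}
Balls are centered at $x_0$, and constants depend only on $R,\theta,H$ and the data in \eqref{A1}. Put
\[
G:=\norm{D^2w}^*_{B_{3\rho}}+\rho^{\theta-2},\qquad
\mu(\rho):=\sup_{|x|\le R}\int_{\R^l}|j(x,z)|^2\wedge\rho|j(x,z)|\,\nu(\dd z).
\]
The derivative of $s\mapsto s^2\wedge\rho s$ is at most $2(s\wedge\rho)$, so by \eqref{A1} the integral is continuous in $x$. It decreases to zero as $\rho\downarrow0$. By Dini's theorem, $\mu(0+)=0$.

\emph{The supremum norm.} Let $x\in B_\rho$. For $|h|\le\rho$ we have $|Tw(x,h)|\le G|h|^2$. For $|h|\ge\rho$, \eqref{class} gives $|w(x+h)-w(x)|\le C\rho^{\theta-1}|h|\le CG\rho|h|$. Using both bounds at $|h|=\rho$ controls the gradient, and we obtain
\begin{equation}\label{Tbound}
|\nabla w(x)|\le CG\rho,\qquad|Tw(x,h)|\le CG\,(|h|^2\wedge\rho|h|)\quad\text{for all }h.
\end{equation}
Hence $|I^kw|\le CG\mu(\rho)$ in $B_\rho$.

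Now let $x,y\in B_\rho$ and $t:=|x-y|$. Write $h=j(x,z)$ and $h'=j(y,z)$. Then $|I^kw(x)-I^kw(y)|\le\Sigma_1+\Sigma_2$, where
\[
\Sigma_1:=\int|Tw(y,h)-Tw(y,h')|\,\nu(\dd z),\qquad\Sigma_2:=\int|Tw(x,h)-Tw(y,h)|\,\nu(\dd z).
\]

\emph{Change of the jump.} Let $E:=Z_1\cup\{z:|h|\vee|h'|>\rho\}$. Outside $E$, the integrand of $\Sigma_1$ is at most $G(|h|\vee|h'|)|h-h'|$. By the Cauchy--Schwarz inequality this contributes at most $CGt$. Chebyshev's inequality gives $\nu(E)\le C\rho^{-2}$, and then \eqref{A1} gives
\[
\int_E(1+|h|)\,\dd\nu\le C\rho^{-2},\qquad\int_E|h-h'|\,\dd\nu\le Ct/\rho.
\]
By \eqref{class}, \eqref{Tbound} and $G\rho\ge1$, the integrand on $E$ is at most
\[
C(1+|h|)^{1-\theta}|h-h'|^\theta+CG\rho|h-h'|.
\]
H\"older's inequality therefore yields
\begin{equation}\label{S1}
\Sigma_1\le C\rho^{-2(1-\theta)}(t/\rho)^\theta+CGt\le CGt^\theta.
\end{equation}
By \eqref{Tbound} and dominated convergence, $\Sigma_2\to0$ as $y\to x$. So $I^kw$ is continuous in $B_\rho$.

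\emph{Change of the base point.} Suppose that $x\notin F$ and $t<d/8$, where $d:=d_\rho(x)\le\rho$. We claim that
\begin{equation}\label{base}
|Tw(x,h)-Tw(y,h)|\le CG\,(t/d)^\theta\,(|h|^2\wedge\rho|h|)\quad\text{for all }h.
\end{equation}
There are three cases.
\begin{enumerate}
\item If $|h|\le d/2$, the segments $[x,x+h]$ and $[y,y+h]$ lie in $B_{3\rho}\setminus F$, and $d_{3\rho}\ge d/2$ on the first. The formula $Tw(x,h)=\int_0^1(1-s)h^TD^2w(x+sh)h\,\dd s$ bounds the left side by $G(2t/d)^\theta|h|^2$.
\item If $d/2<|h|\le\rho$, the segments may meet $F$. We use instead $Tw(x,h)=\int_0^1(\nabla w(x+sh)-\nabla w(x))\cdot h\,\dd s$, which gives the bound $2Gt|h|\le4G(t/d)|h|^2$.
\item If $|h|>\rho$, \eqref{class} gives the bound $C(1+|h|)t^\theta+Gt|h|$. Since $1+|h|\le2|h|/\rho$ and $t\le\rho\,(t/d)$, this is at most $CG(t/d)^\theta\rho|h|$.
\end{enumerate}
This proves \eqref{base}, so $\Sigma_2\le CG\mu(\rho)(t/d)^\theta$. By \eqref{S1}, $\Sigma_1\le CG\rho^\theta(t/d)^\theta$. The lemma follows with $\varepsilon(\rho):=C(\mu(\rho)+\rho^\theta)$. \qed

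\subsubsection*{Proof of Proposition~\ref{local}}
By \eqref{A2}, $\Lc_0$ is uniformly elliptic on $B_R(0)$. We use three classical facts on balls $B_s\subset B_R(0)$ with $s\le1$. By scaling, their constants do not depend on $s$.
\begin{enumerate}
\item[(a)] For $\psi\in C^{0,\theta}(\overline{B_s})$ and continuous boundary values, the equation $-\Lc_0\varphi=\psi$ has a solution in $C(\overline{B_s})\cap C^{2,\theta}_{\loc}(B_s)$, and $\sup|\varphi|\le\sup_{\partial B_s}|\varphi|+Cs^2\sup|\psi|$ \cite[Theorems 6.13 and 3.7]{GT}.
\item[(b)] This solution satisfies \cite[Theorem 6.2]{GT}
\[
\norm{D^2\varphi}_{L^\infty(B_{s/2})}+s^\theta[D^2\varphi]_{\theta;B_{s/2}}\le C\big(s^{-2}\sup|\varphi|+\sup|\psi|+s^\theta[\psi]_{\theta;B_s}\big).
\]
\item[(c)] If $\psi=0$ and $\varphi\ge0$, then $\sup_{B_{s/2}}\varphi\le C\inf_{B_{s/2}}\varphi$ \cite[Corollary 9.25]{GT}.
\end{enumerate}
Viscosity sub- and supersolutions obey the comparison principle with the solutions in (a). To see this, use the solutions with right side $\psi\pm\epsilon$ as test functions and let $\epsilon\to0$.

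Put $G:=\Lambda+\norm{g}^*_\Omega+\rho^{-2}\norm{v}_{L^\infty(\Omega)}$.

\emph{Step 1: points of $F$.} A test function touching $v$ from below at $x\in F\cap\Omega$ also touches the upper paraboloid from below. Its gradient at $x$ is therefore $p_x$, and its Hessian is at most $2\Lambda\,\mathrm{Id}$. Together with the hypotheses, this gives $-CG\le-\Lc_0v\le CG$ in the viscosity sense in all of $\Omega$.

Fix $x\in F\cap B_{2\rho}(x_0)$ and set
\[
\Phi(y):=v(x)+p_x\cdot(y-x)+\Lambda|y-x|^2-v(y).
\]
Then $\Phi\ge0$, $\Phi(x)=0$, and $|\Lc_0\Phi|\le CG$ in the viscosity sense. For $s\le6\rho$, let $\Phi_0\ge0$ solve $\Lc_0\Phi_0=0$ in $B_s(x)$ with boundary values $\Phi$. Comparison and (a) give $|\Phi-\Phi_0|\le CGs^2$. In particular $\Phi_0(x)\le CGs^2$, and (c) gives $\Phi\le CGs^2$ on $B_{s/2}(x)$. Consequently
\begin{equation}\label{quad}
|v(y)-v(x)-p_x\cdot(y-x)|\le CG|y-x|^2\quad\text{for }|y-x|\le3\rho.
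\end{equation}

\emph{Step 2: points outside $F$.} Let $x\in B_\rho(x_0)\setminus F$ and $d:=d_\rho(x)$. There is an affine function $\ell$ with $|\nabla\ell|\le\Lambda$ and $|v-\ell|\le CGd^2$ on $B_d(x)$. Indeed, if $d=\rho$ we take $\ell=0$. If $d<\rho$, we apply \eqref{quad} at a point of $F$ nearest to $x$.

On $B_{d/2}(x)$ we have $d_{10\rho}\ge d/2$, so $d^\theta[g]_{\theta;B_{d/2}(x)}\le2G$. By (a) and comparison, $v$ is a classical solution in that ball. Applying (b) to $v-\ell$, with $\psi=g+b_0\cdot\nabla\ell$, gives
\begin{equation}\label{schauder}
\norm{D^2v}_{L^\infty(B_{d/4}(x))}+d^\theta[D^2v]_{\theta;B_{d/4}(x)}\le CG.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{quad} and \eqref{schauder}, at every $x\in B_\rho(x_0)$ we have
\[
|v(x+h)+v(x-h)-2v(x)|\le CG|h|^2
\]
for all sufficiently small $h$, depending on $x$. The continuous functions $CG|x|^2\pm v(x)$ thus have strictly positive second differences at every point for small $h\ne0$. After subtracting an affine function, neither can attain a maximum at an interior point of a segment. So both are convex in $B_\rho(x_0)$. It follows that $v\in C^{1,1}(B_\rho(x_0))$ with $|D^2v|\le CG$. The weighted seminorm is bounded by \eqref{schauder}. \qed

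\subsubsection*{Proof of Lemma~\ref{lower}}
Let $\tau_0:=0$ and let $Y^0$ be the uncontrolled process. For $i\ge1$, let $Y^i$ be the uncontrolled process started at time $\tau_i$ from $Y^{i-1}_{\tau_i}+\xi_i$. The controlled process $X^k$ equals $Y^i$ on $[\tau_i,\tau_{i+1})$. By \eqref{sub} and the strong Markov property,
\[
e^{-rt}w(Y^i_t)+\int_{\tau_i}^te^{-rs}\bar f(Y^i_s)\,\dd s,\qquad t\ge\tau_i,
\]
is a bounded right-continuous submartingale. Optional sampling and $w\le\M w$ give
\[
\E\big[e^{-r\tau_i}w(Y^i_{\tau_i})\big]\le\E\Big[\int_{\tau_i}^{\tau_{i+1}}e^{-rs}\bar f(X^k_s)\,\dd s+e^{-r\tau_{i+1}}\big(B(\xi_{i+1})+w(Y^{i+1}_{\tau_{i+1}})\big)\Big],
\]
where terms evaluated at an infinite time are zero. Sum over $i$. The remainder tends to zero because $w$ is bounded and $\tau_i\to\infty$. \qed

\subsubsection*{Proof of Lemma~\ref{upper}}
The set $\{(y,\xi):w(y+\xi)+B(\xi)\le\M w(y)\}$ is closed and has nonempty compact sections, so it admits a Borel selection $\xi^*$.

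Let $X$ be the uncontrolled process started at $y$, and let $w^\epsilon\ge0$ be a mollification of $w$. On bounded sets, $D^2w^\epsilon$ is bounded and $|Tw^\epsilon(x,h)|\le C(|h|^2\wedge|h|)$, uniformly in $\epsilon\le1$. Hence $Aw^\epsilon$ is locally bounded uniformly in $\epsilon$, and $Aw^\epsilon\to f$ pointwise outside $F$. By It\^o's formula, $e^{-rt}w^\epsilon(X_t)+\int_0^te^{-rs}Aw^\epsilon(X_s)\dd s$ is a local martingale. Let $S$ be a bounded stopping time, no later than the exit time from some bounded set. Stopped at $S$, the local martingale is bounded below, so
\begin{equation}\label{ito}
w^\epsilon(y)\ge\E\Big[\int_0^Se^{-rs}Aw^\epsilon(X_s)\,\dd s+e^{-rS}w^\epsilon(X_S)\Big].
\end{equation}

Let $\tau:=\inf\{t\ge0:X_t\in F\}$. Let $S_i$ be the minimum of $i$ and the exit time from $\{x:|x|<i,\ \dist(x,F)>1/i\}$. These times increase to a limit $S_\infty\le\tau$. On $\{S_\infty<\infty\}$, quasi-left-continuity gives $X_{S_i}\to X_{S_\infty}$, and so $X_{S_\infty}\in F$. Thus $S_\infty=\tau$. Take $S=S_i$ in \eqref{ito}, let $\epsilon\to0$, and then let $i\to\infty$. Fatou's lemma gives
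\begin{equation}\label{onestep}
w(y)\ge\E\Big[\int_0^\tau e^{-rs}f(X_s)\,\dd s+e^{-r\tau}w(X_\tau)\mathbf 1_{\{\tau<\infty\}}\Big].
\end{equation}

In the notation of the previous proof, $V^*$ is defined by
\[
\tau_{i+1}:=\inf\{t\ge\tau_i:Y^i_t\in F\},\qquad\xi_{i+1}:=\xi^*(Y^i_{\tau_{i+1}}).
\]
Since $F$ is closed, $w(Y^i_{\tau_{i+1}})=B(\xi_{i+1})+w(Y^{i+1}_{\tau_{i+1}})$ on $\{\tau_{i+1}<\infty\}$. Iterating \eqref{onestep} with the strong Markov property and using $w\ge0$, we obtain for every $i$
\[
w(x)\ge\E_x\Big[\int_0^{\tau_i}e^{-rs}f(X_s)\,\dd s+\sum_{q=1}^ie^{-r\tau_q}B(\xi_q)\Big],
\]
where $X$ is now the controlled process. In particular $K\sum_q\E e^{-r\tau_q}\le w(x)$, so $\tau_q\to\infty$ almost surely and $V^*$ is admissible. Letting $i\to\infty$ gives $J_x[V^*]\le w(x)$. \qed

\end{document}
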